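\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Steady 2D Euler flows with degenerate vorticity\\ and in a prescribed conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
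Izosimov and Khesin determined which coadjoint orbits with simple Morse vorticity contain a steady solution of the 2D Euler equation for some metric. We solve this problem for every vorticity that is real analytic in suitable local coordinates, on a compact oriented surface with or without boundary. The critical points may be degenerate or non-isolated, may share a level, and may lie on the boundary. The criterion consists of a list of allowed singularities, a sign condition on each separatrix level, and the absence of directed cycles in the Reeb graph oriented by the growth of the absolute circulation. For Morse vorticities on closed surfaces we also show that the metric can be chosen conformally equivalent to any given one.
\end{abstract}

\tableofcontents

\section{Introduction}

An ideal fluid transports its vorticity, so a solution of the Euler equation never leaves its class of isovorticed fields. These classes are the coadjoint orbits of the group of area-preserving diffeomorphisms, and a basic question is which of them contain a steady flow. Following Izosimov and Khesin \cite{IK}, we say that an orbit on a surface with area form $\omega$ \emph{admits a steady flow} if it contains a smooth steady solution for some smooth metric with area form $\omega$.

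The main theorem of \cite{IK} concerns simple Morse vorticities. These are Morse functions, locally constant on the boundary, whose critical points are interior and lie on distinct components of level sets. Such an orbit admits a steady flow exactly when, for each figure-eight level, the circulations over its two loops are non-zero and of one sign. In this paper we strengthen that theorem in two directions. We remove the genericity assumption, and on closed surfaces we prescribe the conformal class of the metric.

\begin{example}\label{ex:intro}
Without genericity, the invariants used in \cite{IK} no longer decide the question. On the torus $\R^2/(2\pi\Z)^2$ with $\omega=\dd x\wedge\dd y$, consider the velocity $1$-forms
\[
\alpha_{a,b}=(a-\sin y)\,\dd x+(b+\sin x)\,\dd y .
\]
They all have vorticity $\cos x+\cos y$, and their circulations over regular levels do not depend on $a,b$. Nevertheless, the orbit of $\alpha_{a,b}$ admits a steady flow if and only if $|a|<4/\pi$ and $|b|<4/\pi$, see Example \ref{ex:torus}.
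\end{example}

We call a function \emph{locally analytic} if near each point it is real analytic in some smooth coordinates. This class contains all real analytic functions and all smooth functions with critical points of finite multiplicity. Constant vorticities always admit steady flows (Remark \ref{rem:const}), and we leave them aside. Our first result lists the singularities that can occur.

\medskip
{\bf Theorem A (= Theorem \ref{thm:local}).}
{\it Let $F$ be a non-constant locally analytic vorticity of a steady flow. Then near each point $p$ one has $F=F(p)\pm G^\nu$ for an integer $\nu\ge1$, where in suitable smooth coordinates either $G=x$, or
\[
G=x^2\pm y^n\ \text{ if } F(p)\ne0,\qquad G=x^2+y^2\ \text{ or }\ G=\Ree (x+iy)^m\ \text{ if } F(p)=0 .
\]}

A function with these normal forms which is locally constant on the boundary is called \emph{admissible}. Each component of its level sets is a point, a circle, or a graph whose vertices are critical points of $G$. A component of the last kind is a \emph{separatrix level}. It is \emph{balanced} if $G$ can be chosen consistently along it so that two conditions hold. First, every cycle directed by the Hamiltonian field of $G$ has positive circulation. Second, at the degenerate points $\pm x^2\pm y^n$ the coefficient of $x^2$ in $G$ has the sign of $F$.

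\medskip
{\bf Theorem B (= Theorem \ref{thm:main}).}
{\it On a compact symplectic surface, possibly with boundary, a coadjoint orbit with non-constant locally analytic vorticity admits a steady flow if and only if the vorticity is admissible, all separatrix levels are balanced, and the Reeb graph, oriented by the growth of the absolute value of the circulation, has no directed cycles.}
\medskip

For simple Morse functions the first condition is automatic and the third follows from the second, so one recovers the theorem of \cite{IK}. In general all three are needed.

Our last result is new already for simple Morse functions. It shows that on a closed surface it is enough to vary a conformal factor.

\medskip
{\bf Theorem C (= Theorem \ref{thm:conf}).}
{\it Suppose that an orbit with Morse vorticity on a closed surface admits a steady flow. Then for every closed Riemann surface $S$ of the same genus, the orbit contains a steady flow for a metric conformally equivalent to $S$.}
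\medskip

We do not treat vorticities that fail to be locally analytic, such as those with flat critical points, nor the existence problem for a fully prescribed metric.

Topological obstructions to steady flows go back to Ginzburg and Khesin \cite{GK}; see \cite{DE} for a survey. Generic coadjoint orbits are classified in \cite{IKM,Kir,IKK}, but we do not need a classification of orbits. For the Euclidean metric, Choffrut and \v Sver\'ak \cite{CS} related steady flows to orbits near a non-degenerate flow in an annulus. Elgindi, Huang, Said and Xie \cite{EHSX} studied the critical sets of analytic steady flows in simply connected planar domains, and proved that such a flow is radial or solves a global semilinear equation. The latter fails for smooth flows \cite{EH}. In our setting the metric and the flow are only smooth.

The construction in Theorem B follows the plan of \cite{IK}: local models are joined across cylinders, and the Bernoulli function comes from an acyclic graph. Recovering a metric from a pair of $1$-forms is an idea of Calabi \cite{Cal}. That the leading term at a singular zero is harmonic is classical \cite{Bers}, and the relation between harmonicity and smooth equivalence to $\Ree(x+iy)^m$ appears in \cite{Vol}. Theorem C relies on the conformal embedding theorem of Ioffe and of Kahn, Pilgrim and Thurston \cite{KPT}.

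\section{The Euler equation and steady pairs}

\subsection{Steady flows in terms of 1-forms}

Throughout, $(M,\omega)$ is a compact connected symplectic surface, possibly with boundary, and smooth means $C^\infty$ up to the boundary. \emph{All metrics on $M$ are assumed to have area form $\omega$.} Such a metric is determined by its conformal class, or by its Hodge operator $*$ on $1$-forms. Our conventions are $\gamma\wedge*\gamma=|\gamma|^2\omega$ and $\dd{*}\dd H=(\Delta H)\,\omega$. The Hamiltonian field $X_G$ is defined by $i_{X_G}\omega=-\dd G$, so that
\[
\dd G\wedge\gamma=\gamma(X_G)\,\omega
\]
for every $1$-form $\gamma$. It orients a level $G=t$ as the boundary of $\{G<t\}$.

Area-preserving diffeomorphisms act by pullback on cosets $[\alpha]\in\Omega^1(M)/\dd\Omega^0(M)$, and the orbits of this action are the coadjoint orbits \cite{AK}. The \emph{vorticity} of $[\alpha]$ is $F=\dd\alpha/\omega$. Given a metric, a velocity field $u$ corresponds to the coset $[u^\flat]$, and it is steady if $i_u\dd u^\flat$ is exact. With $\beta=-i_u\omega$ we have $u^\flat=*\beta$ and $i_u\dd u^\flat=-F\beta$. This leads to the following variant of the steady triples of \cite{IK}.

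\begin{definition}
A \emph{steady pair} for $[\alpha]$ consists of a metric $g$ and a closed $1$-form $\beta$, vanishing on vectors tangent to $\partial M$, such that $*\beta\in[\alpha]$ and $F\beta$ is exact.
\end{definition}

Metrics can be pulled back together with cosets. Hence \emph{the orbit of $[\alpha]$ admits a steady flow if and only if $[\alpha]$ itself has a steady pair.} Locally $\beta=\dd H$, and the stream function $H$ satisfies
\begin{equation}\label{eq:stream}
\Delta H=F,\qquad \dd H\wedge\dd F=0 .
\end{equation}
If $1$-forms $\beta,\alpha$ satisfy $\beta\wedge\alpha>0$ on an open set, then the unique metric on that set with $*\beta=\alpha$ is
\begin{equation}\label{eq:metric}
g=\frac{\omega}{\beta\wedge\alpha}\,(\beta^2+\alpha^2).
\end{equation}

\subsection{Locally analytic vorticities}

By local coordinates near a point we mean a smooth embedding of a neighborhood into $\R^2$ sending the point to the origin. At a boundary point we do not require the boundary to be straight.

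\begin{definition}
A smooth function on $M$ is \emph{locally analytic} if near each point, in some local coordinates, it is given by a convergent power series.
\end{definition}

By Tougeron's theorem, a smooth function is a polynomial in suitable coordinates near any critical point of finite multiplicity, and the remaining germs form a set of infinite codimension \cite{AGV}. Since $M$ is connected, a non-constant locally analytic function has a non-constant Taylor series at every point.

\begin{remark}\label{rem:const}
An orbit with constant vorticity $F$ contains a steady flow for every metric. For $F=0$, the form $F\beta$ vanishes, so the velocity field of the coset is steady. For $F\ne0$, solve $\Delta H=F$ with $H$ locally constant on $\partial M$ and $\oint*\dd H=\oint\alpha$ over each boundary component. This is possible because these periods add up to $\int F\omega$. The closed form $\alpha-*\dd H$ is cohomologous to a closed form $\gamma$ supported in the interior. The field $X$ given by $F\,i_X\omega=\gamma$ preserves $\omega$ and $\gamma$, so its time-one map pulls the steady coset $[*\dd H]$ back to $[*\dd H+\gamma]=[\alpha]$.
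\end{remark}

From now on $F$ is non-constant and locally analytic.

\section{Singularities of steady vorticities}

\subsection{Admissible functions}

\begin{definition}\label{def:adm}
The function $F$ is \emph{admissible} if it is locally constant on $\partial M$, and near each point $p\in M$ there are local coordinates $z=x+iy$ and an integer $\nu\ge1$ such that $F=F(p)\pm G^\nu$, where one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $G=x$;
\item $F(p)\neq0$ and $G=x^2\pm y^n$ with $n\ge2$;
\item $F(p)=0$ and $G=\Ree z^m$ with $m\ge2$;
\item $F(p)=0$ and $G=x^2+y^2$.
\end{enumerate}
The two germs $\pm G$ are the \emph{roots} of $F$ at $p$. Points of types ii)--iv) are called \emph{singular}.
\end{definition}

None of these polynomials has a repeated factor, so $\nu$ is determined by the Taylor series of $F$. The roots do not depend on the coordinates either, since $|G|=|F-F(p)|^{1/\nu}$ and $G$ changes sign across each arc of its zero set. Singular points are isolated, and near each of them
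\begin{equation}\label{eq:loj}
|\dd G|\ge \mathrm{const}\cdot|z|^N
\end{equation}
for some $N$ and a positive constant.

\begin{theorem}\label{thm:local}
If $[\alpha]$ has a steady pair $(g,\beta)$, then $F$ is admissible. Moreover, let $G$ be a root at a point $p$ of type ii) or iii). Then $\beta=\kappa\,\dd G$ near $p$, where $\kappa$ is continuous, $\kappa(p)\neq0$, and $\kappa(p)\Delta G(p)=F(p)$.
\end{theorem}

We need two lemmas. The first is a formal version of the factorization theorem of Mattei and Moussu \cite{MM}; a proof is included in Appendix B.

\begin{lemma}\label{lem:fact}
Let $G\in\C[[x,y]]$ be non-zero, vanish at the origin, and not be a proper power. If $H\in\C[[x,y]]$ satisfies $\dd H\wedge\dd G=0$, then $H=h(G)$ for some $h\in\C[[t]]$.
\end{lemma}

Let $I_m=\{\Ree(z^mV)\mid V\in\C[[z,\bar z]]\}$. This is the ideal of $\R[[x,y]]$ formed by the real series that involve only monomials $z^a\bar z^b$ with $\max(a,b)\ge m$. Write $\Delta_0=4\partial_z\partial_{\bar z}$.

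\begin{lemma}\label{lem:ideal}
a) If $H\in\R[[x,y]]$ has order $m\geq1$ and divides $\Delta_0H$, then $H\in I_m$.

b) If the Taylor series of a smooth germ $G$ has order $m\geq1$ and lies in $I_m$, then $G=\Ree w^m$ for a smooth complex coordinate $w$.
\end{lemma}

\begin{proof}
a) We show by induction on $n\ge m$ that the homogeneous part $H_n$ lies in $I_m$. The polynomial $\Delta_0H_n$ belongs to the ideal generated by the $H_j$ with $j\le n-2$, and hence to $I_m$. So each monomial $z^a\bar z^b$ of $H_n$ with $a,b\ge1$ has $\max(a,b)>m$. The two remaining monomials have $\max(a,b)=n\ge m$.

b) By Borel's lemma, $G=\Ree(z^mV)+\phi$, where $V$ is smooth, $V(0)\ne0$, and $\phi$ is flat at the origin. The quotient $\phi/z^m$ is smooth and flat. Take $w=z(V+\phi/z^m)^{1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that the levels of $F$ are transverse to $\partial M$ near some point. The stream function $H$ is constant along these levels and along $\partial M$. It is therefore constant near that point, so $F=0$ there, a contradiction. Thus $F$ is locally constant on $\partial M$.

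Fix $p\in M$, choose coordinates in which $F$ is analytic, and write $F=F(p)\pm G^\nu$ with $G$ real analytic and $\nu$ maximal. Then $G$ is not a proper power in $\C[[x,y]]$, because a formal root of a convergent series converges, and a complex root of a real series is proportional to a real one. Let $m$ be the order of $G$. If $m=1$, we are in case i).

Let $m\ge2$, normalize $H(p)=0$, and pass to Taylor series at $p$. By \eqref{eq:stream} and Lemma \ref{lem:fact}, $H=h(G)$. The series $h$ is real, and it is non-zero since $\Delta H=F$. Let $k\ge1$ be its order. If $m=2$, the analytic splitting lemma gives
\begin{equation}\label{eq:split}
G=\sigma x^2+\sigma'y^n,\qquad \sigma,\sigma'=\pm1,\quad n\ge2,
\end{equation}
where the second term is present because $G$ is not a power. There are three cases.

\emph{Case $k=1$, $F(p)\ne0$.} Here $h'(0)\Delta G(p)=F(p)\ne0$. Hence $m=2$, and we are in case ii).

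\emph{Case $k=1$, $F(p)=0$.} The series $H$ and $G$ differ by an invertible factor, so $H$ divides $F$. In isothermal coordinates it therefore divides $\Delta_0H$. (At a boundary point, first extend the metric across the boundary.) Lemma \ref{lem:ideal} gives $H\in I_m$, hence $G\in I_m$, and we are in case iii).

\emph{Case $k\ge2$.} The leading term of $H$ has degree $km$ and has a repeated factor, so it is not harmonic for the constant metric $g(p)$. Thus $F=\Delta H$ has order $km-2>0$. It follows that $F(p)=0$ and $\nu m=km-2$, which forces $m=2$ and $\nu=k-1$. The equation
\[
h''(G)\,|\dd G|^2+h'(G)\,\Delta G=\pm G^{k-1}
\]
now shows that $G$ divides $|\dd G|^2=\sum g^{ij}\partial_iG\,\partial_jG$. In the coordinates \eqref{eq:split}, substitute $x=ct^n$, $y=t^2$, where $c\in\C$ and $\sigma c^2+\sigma'=0$. Then $G$ vanishes, so $|\dd G|^2$ must vanish too. If $n>2$, however, its leading term is $4c^2g^{11}(p)\,t^{2n}\ne0$. If $n=2$ and $\sigma'=-\sigma$, then $c$ is real, and the coefficient of $t^4$ is positive. Hence $G=\pm(x^2+y^2)$, which is case iv).

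Finally, at points of types ii) and iii) we have $k=1$. Choose a smooth function with Taylor series $h$ and denote it by $h$ again. Then $\beta-h'(G)\,\dd G$ is flat at $p$. Also $\beta\wedge\dd G=0$, since this holds on the dense set $G\ne0$. So $\beta=\kappa\,\dd G$ away from $p$, and $\kappa\to h'(0)$ at $p$ by \eqref{eq:loj}. The last identity is the equation $\Delta H=F$ at $p$.
\end{proof}

\begin{example}
Whatever the metric, a locally analytic steady vorticity cannot have a critical point of type $x^3+y^4$, a cusp $x^2+y^3$ with critical value zero, or a monkey saddle $\Ree z^3$ with non-zero critical value. On the other hand, each germ in Definition \ref{def:adm} is the vorticity of a local steady flow, for any area form. This follows from the local models of Section \ref{sect:constr}.
\end{example}

\subsection{Reeb graphs oriented by circulation}

Let $F$ be admissible. A \emph{level} is a connected component of a set $F=\mathrm{const}$. It is a single point (a \emph{center}), a circle without singular points, or a \emph{separatrix level}, that is, a finite graph with at least one edge whose vertices are its singular points. Edges of a separatrix level may lie in $\partial M$.

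By the normal forms and compactness, only finitely many levels contain a critical point of $F$ or meet $\partial M$, and every level has arbitrarily small neighborhoods that are unions of levels. The complement of the critical and boundary levels is a finite union of open cylinders, each fibered by $t=F$ into circles over an interval. On each cylinder, the \emph{circulation function} of \cite{IK} is
\[
\cc(t)=\oint_{F=t}\alpha ,
\]
where the circle is oriented by $X_F$. By the Stokes formula,
\begin{equation}\label{eq:stokes}
\sgn\cc'(t)=\sgn t .
\end{equation}
In particular, $\cc$ has at most two zeros on each cylinder. We cut the cylinders further along the circles where $t=0$ or $\cc=0$.

\begin{definition}
The \emph{directed Reeb graph} $\Gamma$ of $[\alpha]$ has the resulting cylinders as its edges. Its vertices are the critical levels, the levels meeting $\partial M$, and the circles along which we have cut. Each edge is directed so that $|\cc|$ increases along it.
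\end{definition}

By \eqref{eq:stokes}, an edge points towards larger values of $F$ if $t\,\cc(t)>0$ on it, and towards smaller values if $t\,\cc(t)<0$.

We shall use the following observation repeatedly. If $\beta=b(t)\,\dd t$ on a part of an edge, and $*\beta-\alpha$ is exact there, then
\begin{equation}\label{eq:sign}
(*\beta)(X_F)=b\,|\dd F|^2,\qquad\text{and hence}\qquad \sgn b=\sgn\cc .
\end{equation}

\section{Coadjoint orbits containing steady flows}

\subsection{The criterion}

A \emph{root along a level} $L$ is a smooth function $G$ near $L$ whose germ at each point of $L$ is a root of $F$. Such a function always exists if $L$ is a center or a circle, and also if $\nu$ is odd. If $L$ is a separatrix level, then $X_G$ directs its edges.

\begin{definition}\label{def:bal}
A separatrix level $L$ is \emph{balanced} if there is a root $G$ along $L$ such that
\begin{enumerate}[label=\alph*)]
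\item $\oint_\ell\alpha>0$ for every cycle $\ell$ in $L$ directed by $X_G$;
\item at each point $p\in L$ of type ii) with $n\ge3$, the non-zero eigenvalue of the Hessian of $G$ has the sign of $F(p)$.
\end{enumerate}
\end{definition}

It is enough to check a) on the finitely many directed cycles without repeated vertices.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a compact connected symplectic surface, possibly with boundary, and let $[\alpha]$ have non-constant locally analytic vorticity $F$. The orbit of $[\alpha]$ admits a steady flow if and only if
\begin{enumerate}[label=\rm(\Roman*)]
\item $F$ is admissible;
\item every separatrix level is balanced;
\item the directed Reeb graph $\Gamma$ has no directed cycles.
\end{enumerate}
\end{theorem}

\begin{example}
A root along a level need not exist. The function $F=\sin^2\frac x2\,\sin^2\frac y2-\frac14$ on the torus of Example \ref{ex:intro} has zero mean and is admissible. Along the level $\{x=0\}\cup\{y=0\}$ its roots are $\pm\sin\frac x2\sin\frac y2$, and going around either loop interchanges them. So $F$ is not a steady vorticity for any metric.
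\end{example}

\begin{example}
Condition (III) does not follow from (I) and (II). Take a positive function $F$ on a pair of pants with one non-degenerate saddle, whose waist lies above the saddle and whose two legs lie below. Join the waist to the first leg by a cylinder on which $F>0$ has one circle of maxima and one circle of minima. This gives an admissible Morse--Bott function on a torus with a hole.

Let $c_1,c_2$ be the circulations over the loops of the figure-eight level $L$, oriented by $X_F$, and let $C$ be the component of $M\setminus L$ containing the added cylinder. Orient the levels in $C$ coherently, starting from the waist. The circulation over them increases strictly from $c_1+c_2$ to $c_1$, so $c_2<0$. By adding a closed form to $\alpha$ we can make $c_1<0$, and then $L$ is balanced. But now $|\cc|$ is strictly monotone along $C$, so $\Gamma$ has a directed cycle.
\end{example}

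\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:main}]
Let $(g,\beta)$ be a steady pair. Condition (I) is Theorem \ref{thm:local}.

Let $L$ be a separatrix level. Near a non-singular point of $L$ we have $\beta=\kappa\,\dd G$ with $\kappa$ smooth, and $\dd\beta=0$ shows that $\kappa$ is constant along the edge. Together with Theorem \ref{thm:local}, this implies that $|\kappa|$ is a non-zero constant on $L$. At each point of $L$ choose the root for which $\kappa>0$. These germs fit together into a root $G$ along $L$. On the edges, $(*\beta)(X_G)=\kappa|\dd G|^2>0$, which gives a). The identity $\kappa(p)\Delta G(p)=F(p)$ gives b).

Finally, write $F\beta=\dd B$. The form $\beta$ vanishes along levels, so the Bernoulli function $B$ descends to a continuous function on $\Gamma$. On an edge, $\beta=b(t)\,\dd t$, and $B'(t)=t\,b(t)$ has the sign of $t\,\cc(t)$ by \eqref{eq:sign}. Thus $B$ increases strictly along every directed edge, and (III) follows.
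\end{proof}

\subsection{Construction of steady pairs}\label{sect:constr}

Local models at different vertices of one level must have a common stream function. The next proposition, proved in Appendix A, shows that the root itself can be used for all of them.

\begin{proposition}\label{prop:germ}
Let $G$ be a root of $F$ at a singular point $p$. Suppose that either
\begin{enumerate}[label=\alph*)]
\item $F(p)\ne0$ and $G=\sigma x^2+\sigma'y^n$, where $\sigma=\sgn F(p)$, $\sigma'=\pm1$, and $\sigma'=-\sigma$ if $n=2$; or
\item $F(p)=0$ and $G=\Ree z^m$.
\end{enumerate}
Then there is a metric near $p$ for which $\Delta G=F$.
\end{proposition}

We also need a classical fact about potentials on graphs, usually attributed to Gallai.

\begin{lemma}\label{lem:pot}
Suppose that the edges of a finite directed graph carry real weights $w_e$, and that every directed cycle has positive total weight. Then there is a function $\phi$ on the vertices such that $w_e+\phi(q)-\phi(p)>0$ for each edge $e$ from $p$ to $q$.
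\end{lemma}

\begin{proof}
Decrease all weights by an $\eps>0$ so small that the directed cycles keep positive weight. Let $-\phi(q)$ be the least new weight of a directed path ending at $q$, the empty path included. Then $-\phi(q)\le-\phi(p)+w_e-\eps$.
\end{proof}

\begin{proposition}\label{prop:level}
Let $F$ be admissible, and let $L$ be a center, a circle, or a balanced separatrix level. Then on a neighborhood of $L$ there are a metric and a root $G$ such that $*\dd(h(G))-\alpha$ is exact for some smooth function $h$. For a separatrix level, one can take $h(G)=G$, with $G$ as in Definition \ref{def:bal}.
\end{proposition}

\begin{proof}
The first two models below are those of \cite{IK}.

Let $L$ be a circle. Take action-angle coordinates $s$ and $\theta\bmod2\pi$ for a root $G$, so that $\omega=\dd s\wedge\dd\theta$ and $s$ is a smooth function of $G$. Use the metric $\dd s^2+\dd\theta^2$, and define $H(s)$ by $2\pi H'(s)=\oint_{s=\mathrm{const}}\alpha$. Since $F$ depends only on $s$, the form $*\dd H=H'(s)\,\dd\theta$ has the same differential and the same periods as $\alpha$.

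Let $L$ be a center with $G=x^2+y^2$. By the isochore Morse lemma \cite{CV}, there are coordinates in which $\omega=\dd x\wedge\dd y$ and $G=\zeta(s)$, where $s=x^2+y^2$ and $\zeta$ is smooth with $\zeta'(0)\ne0$. Then $F$ is a smooth function of $s$. Use the Euclidean metric and the function $H(s)$ with
\begin{equation}\label{eq:radial}
H'(s)=\frac1{4s}\int_0^sF(\xi)\,\dd\xi .
\end{equation}
Then $\Delta H=F$, so $*\dd H-\alpha$ is closed on a disk and hence exact. Any other center has type ii) with $n\ge4$, and Proposition \ref{prop:germ} applies to one of its two roots.

Now let $L$ be a balanced separatrix level with root $G$. Proposition \ref{prop:germ} applies at each vertex $p$. Indeed, at non-degenerate saddles and at points of type iii) either root has the required form after a rotation, and at the other vertices we use condition b) of Definition \ref{def:bal}. Thus near $p$ there is a metric with $*\dd G=\alpha+\dd f_p$. Apply Lemma \ref{lem:pot} to the weights $w_e=\int_e\alpha$, and normalize $f_p(p)=\phi(p)$.

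On an edge $e$ from $p$ to $q$, put $A(x)=\int_p^x\alpha$. The function $A+f_p$ near the start of $e$, and the function $A+f_q$ near its end, have positive derivative $|\dd G|^2$ along $X_G$. Their limits at the endpoints satisfy $\phi(p)<w_e+\phi(q)$. Hence there is a function $\Lambda$ on $e$ with positive derivative that coincides with them near the endpoints. Set $f=\Lambda-A$ on $e$.

Using a partition of unity, extend $f$ from $L$ to a smooth function near $L$ that equals $f_p$ near each vertex $p$. Then $\dd G\wedge(\alpha+\dd f)>0$ on the edges and in punctured neighborhoods of the vertices. So this inequality holds in a neighborhood of $L$ with the vertices removed. There \eqref{eq:metric} defines a metric with $*\dd G=\alpha+\dd f$. By uniqueness, it agrees near each vertex with the local smooth metric.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:main}]
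Apply Proposition \ref{prop:level} in disjoint neighborhoods of the vertices $L$ of $\Gamma$. We obtain metrics and functions $H_L,f_L$ with $*\dd H_L=\alpha+\dd f_L$. By (III), there are numbers $B(L)$ that increase strictly along every directed edge.

Consider an edge $(t_-,t_+)\times S^1$ joining levels $L_-$ and $L_+$, with angular coordinate $\theta\bmod2\pi$ increasing along $X_F$. Near its ends $\dd H_{L_\pm}=b_\pm(t)\,\dd t$. By \eqref{eq:sign}, the functions $b_\pm$ have the sign of $\cc$. They are integrable because $H_{L_\pm}$ is continuous. The number $B(L_+)-B(L_-)$ has the sign of $t\,\cc(t)$. We can therefore choose a smooth function $b$ with the sign of $\cc$, equal to $b_\pm$ sufficiently near the ends, such that
\[
\int_{t_-}^{t_+}t\,b(t)\,\dd t=B(L_+)-B(L_-).
\]
The forms $\dd H_L$ and $b(t)\,\dd t$ combine into a smooth closed form $\beta$ on $M$, which vanishes on vectors tangent to $\partial M$. Near $L$, both $F$ and $H_L$ are smooth functions of the root, so $F\beta$ has a smooth primitive equal to $B(L)$ on $L$. By the choice of $b$, these primitives extend consistently over the edges. Thus $F\beta$ is exact.

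On the same edge, the single-valued function
\[
f_0(t,\theta)=\frac{\cc(t)\,\theta}{2\pi}-\int_0^\theta\alpha(\partial_\theta)\,\dd\theta
\]
satisfies $(\alpha+\dd f_0)(\partial_\theta)=\cc(t)/2\pi$. Near the ends, $(\alpha+\dd f_{L_\pm})(\partial_\theta)$ also has the sign of $\cc$, by \eqref{eq:sign}. Patch $f_{L_-},f_0,f_{L_+}$ with a partition of unity depending only on $t$. This preserves the sign, since the cutoffs have zero derivative in $\theta$.

We obtain a smooth function $f$ on $M$, equal to $f_L$ near each vertex level, with $\beta\wedge(\alpha+\dd f)>0$ on all edges. Formula \eqref{eq:metric} gives a metric on the edges, which agrees with the metrics already chosen near the vertex levels. Together with $\beta$, it forms a steady pair.
\end{proof}

\subsection{Isolated critical points and closed surfaces}

If the critical points of $F$ are isolated, then $\nu=1$ on all levels except possibly the centers. The roots along a separatrix level $L$ are then $\pm(F-F(L))$. If $L$ is balanced, Proposition \ref{prop:level} and \eqref{eq:sign} show that on every edge of $\Gamma$ adjacent to $L$, the sign of $\cc$ is the sign $\pm$ of the balanced root.

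\begin{corollary}\label{cor:isol}
If $F$ has isolated critical points, then {\rm(III)} follows from {\rm(I)} and {\rm(II)}.
\end{corollary}

\begin{proof}
We argue as in \cite{IK}. On a simple directed cycle of $\Gamma$, take a vertex $L$ with the largest value of $F$. Two edges of the cycle meet $L$ from below, so $L$ is a separatrix level. The product $t\,\cc(t)$ has the same sign on both edges. So both point towards $L$ or both point away from it, a contradiction.
\end{proof}

A simple Morse function is admissible, and the simple directed cycles of a figure eight are its two loops. Thus Theorem \ref{thm:main} contains the criterion of \cite{IK}. Their total negativity theorem extends as well.

\begin{corollary}\label{cor:closed}
Let $M$ be closed, and let $F$ have isolated critical points. The orbit of $[\alpha]$ admits a steady flow if and only if $F$ is admissible and each separatrix level $L$ is balanced with the root $F(L)-F$. In that case $\cc<0$ on every regular level. In particular, for a Morse function the only condition is that all cycles in critical levels directed by $X_F$ have negative circulation.
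\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main} and Corollary \ref{cor:isol}. Conversely, suppose that there is a steady flow and that $L$ is balanced with the root $F-F(L)$, so that $\cc>0$ on the adjacent edges. Follow a path in $\Gamma$ from $L$ along which $F$ increases if $F(L)\ge0$, and decreases otherwise. By \eqref{eq:stokes}, $\cc$ grows along each edge of the path, and it keeps its sign at circles and at separatrix levels. The path can be continued until it reaches a center. There $\cc\to0$, a contradiction.

It follows that on each cylinder between critical levels, $\cc$ has non-positive limits at both ends. By \eqref{eq:stokes}, it is negative inside.
\end{proof}

Thus, for a vorticity as in Corollary \ref{cor:closed}, the cosets whose orbits admit steady flows form an open convex polyhedron, possibly empty, in an affine space over $H^1(M,\R)$.

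\begin{example}\label{ex:torus}
In Example \ref{ex:intro}, the only separatrix level is the image of the boundary of the square $|x|+|y|\le\pi$. It has two vertices and four edges, which $X_{-F}$ directs counterclockwise. The integral of $\alpha_{0,0}$ over each edge is $4$. There are four simple directed cycles, with displacements $(\pm2\pi,0)$ and $(0,\pm2\pi)$. Their circulations $8\pm2\pi a$ and $8\pm2\pi b$ are all positive exactly when $|a|,|b|<4/\pi$.
\end{example}

\section{Steady flows in a prescribed conformal class}

\begin{theorem}\label{thm:conf}
Let $M$ be closed, and let $[\alpha]$ have Morse vorticity $F$, not necessarily simple. Suppose that its orbit admits a steady flow. Then for every closed Riemann surface $S$ of the same genus as $M$, there is a steady pair $(g,\beta)$ for $[\alpha]$ such that $(M,g)$ is conformally equivalent to $S$.
\end{theorem}

The sphere has only one conformal structure, so we assume that the genus is positive. We shall make the complement of small disks around the centers conformally thin, embed it in $S$, and then refill the disks.

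Start with any steady pair $(g,\beta)$, and take $\alpha=*\beta$ as the representative of the coset. By Corollary \ref{cor:closed}, \eqref{eq:sign}, and the proof of necessity of (II), $\beta$ is a non-zero multiple of $\dd F$ at each regular point of $F$. At such points $\beta\wedge\alpha>0$, and the kernel of $\alpha$ is spanned by the gradient of $F$.

\subsection{Conformal embedding away from the centers}

For a finite union $C$ of closed curves on a Riemann surface $R$, the \emph{extremal length} is
\[
\EL_R[C]=\sup_\rho\ \ell_\rho[C]^2/A_\rho .
\]
Here $\rho$ runs over Borel conformal metrics, which may vanish, of finite positive area $A_\rho$, and $\ell_\rho[C]$ is the infimum of lengths in the homotopy class of $C$. We use the following case of \cite[Theorem 1]{KPT}, whose main part is due to Ioffe.

\begin{theorem}\label{thm:kpt}
Let $R$ be a compact connected Riemann surface with boundary, $S$ a closed Riemann surface, and $\iota\colon R\to S$ an orientation-preserving topological embedding whose image is not contained in a disk. If $\EL_S[\iota(C)]\le\EL_R[C]$ for every finite disjoint union $C$ of simple closed curves in $R$, then $\iota$ is homotopic to a conformal embedding of the interior of $R$.
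\end{theorem}

\begin{lemma}\label{lem:smale}
The steady pair can be chosen so that no gradient trajectory of $F$ joins two saddles.
\end{lemma}

\begin{proof}
Consider an ascending gradient separatrix of a saddle $p$. Choose a point on it where $F\ne0$, below the next critical value. Near this point take coordinates $(s,t)$, with $t=F$, in which the trajectories are the lines $s=\mathrm{const}$. Then $\alpha=A(s,t)\,\dd s$ with $A\ne0$. Also $A_t\ne0$, since $\dd\alpha=F\omega$.

Let $f\ge0$ be a bump function supported in a small coordinate box and positive at the chosen point. For small $\eps$, replacing $\alpha$ by $\alpha+\eps\,\dd f$ in \eqref{eq:metric} gives another steady pair with the same $\beta$. Its gradient trajectories satisfy $\dd s/\dd t=-\eps f_t/(A+\eps f_s)$. The point where the separatrix leaves the box is therefore displaced by
\[
-\eps\int\frac{f_t}{A}\,\dd t+O(\eps^2)=-\eps\int\frac{fA_t}{A^2}\,\dd t+O(\eps^2),
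\]
and the last integral is non-zero. Only finitely many points on the top of the box flow to a saddle, and a suitable $\eps$ avoids them.

Treat the ascending separatrices in decreasing order of $F(p)$. Each box can then be chosen disjoint from the separatrices already treated, so these are not affected.
\end{proof}

Around the centers choose disjoint closed disks $D_i$, bounded by levels, such that $F\neq0$ and $\dd F\neq0$ on $D_i$ away from the center. Choose smaller such disks $D_i'\subset\operatorname{int}D_i$, and put $R=M\setminus\bigcup\operatorname{int}D_i'$.

\begin{proposition}\label{prop:embed}
There is a steady pair for which the interior of $R$ embeds conformally in $S$.
\end{proposition}

\begin{proof}
Take a pair as in Lemma \ref{lem:smale}. The four gradient separatrices of each saddle end on $\partial R$ and form a cross. These crosses are disjoint. Since $M$ is not a sphere, they cut $R$ into finitely many strips, each swept by trajectories running from boundary to boundary. In each strip choose a closed substrip bounded by two trajectories. The substrips cut $R$ into disks, one around each cross. Hence $R$ deformation retracts onto a piecewise smooth graph $\Theta$, with one vertex for each saddle and one edge across each substrip. Let $n(C)$ be the least total number of edges in a system of closed paths in $\Theta$ homotopic to $C$ in $R$.

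\emph{A family of steady pairs.} Let $0<\tau<1$. On an edge $e$ of $\Gamma$, regard $\beta$ as a form $b(t)\,\dd t$ on an interval. The form $F\beta$ has constant sign there. Choose a cutoff $0\le\chi(t)\le1$, equal to $1$ near both ends, with $\int_e\chi|F\beta|<\tau\int_e|F\beta|$ and $\int_e\chi|\beta|\le\tau$. For a suitable $\tau'\in(0,\tau)$, the positive function $\psi=\tau'+(1-\tau')\chi$ satisfies
\[
\int_e\psi F\beta=\tau\int_eF\beta,\qquad \int_e\psi|\beta|\le\tau\Bigl(1+\int_e|\beta|\Bigr).
\]
Put $\beta_\tau=\psi\beta$ on each edge. This gives a closed form on $M$, equal to $\beta$ near all vertex levels. If $F\beta=\dd B$, then $F\beta_\tau$ has a primitive equal to $\tau B$ on the vertex levels. So $\beta_\tau$ and $\alpha$ define, by \eqref{eq:metric}, a steady pair $(g_\tau,\beta_\tau)$, with $g_\tau=g$ near the critical points. Write $R_\tau$ for $R$ with the conformal structure of $g_\tau$. The constants $w,K_1,K_2$ below do not depend on $\tau$ or $C$.

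\emph{Lower bound in $R_\tau$.} The conformal metric $\beta_\tau^2+\alpha^2$ has area at most
\[
\int_M\beta_\tau\wedge\alpha=\sum_e\int_e|\cc|\,\psi\,|\beta|\le K_1\tau .
\]
On each substrip, $\alpha=A\,\dd s$, where $s$ labels the trajectories and $|A|$ is bounded away from zero. Each crossing of a substrip thus has length at least $\int|\alpha|\ge w>0$. Every representative of $C$ makes at least $n(C)$ crossings, so
\[
\EL_{R_\tau}[C]\ge \frac{w^2\,n(C)^2}{K_1\tau}.
\]

\emph{Upper bound in $S$.} Identify $M$ with $S$ by an orientation-preserving diffeomorphism, and fix a smooth conformal metric on $S$. Compose the flows of finitely many vector fields that span each tangent plane. This gives diffeomorphisms $\phi_v$, with $v$ in a small closed ball, such that $v\mapsto\phi_v(x)$ is a submersion for every $x$. The image of Lebesgue measure under this map has density bounded uniformly in $x$.

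Now let $\rho$ be the length density of a Borel conformal metric. By Fubini's theorem, the average $\rho$-length of $\phi_v(\Theta)$ is at most a constant times $\int_S\rho$. By the Cauchy--Schwarz inequality, some $\phi_v(\Theta)$ therefore has length at most $K_2A_\rho^{1/2}$. Since $\phi_v$ is isotopic to the identity, we get
\[
\EL_S[C]\le K_2^2\,n(C)^2 .
\]
As $R$ has positive genus, it does not lie in a disk. So Theorem \ref{thm:kpt} applies to $R_\tau$ for small $\tau$.
\end{proof}

\subsection{Refilling the disks}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
Let $(g,\beta)$ and the conformal embedding $j$ be given by Proposition \ref{prop:embed}. The image under $j$ of $M\setminus\bigcup\operatorname{int}D_i$ is a smooth compact subsurface of $S$. The Euler characteristic of its complement equals the number of boundary circles. Hence the complement consists of disks $\Omega_i$ bounded by the curves $j(\partial D_i)$. It suffices to change the steady pair inside each $D_i$, keeping it near $\partial D_i$, so that $j$ extends from a collar of $\partial D_i$ to a conformal diffeomorphism $D_i\to\overline\Omega_i$.

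Fix $D=D_i$, with center $p$. Changing the signs of $\alpha,\beta,F$ if necessary, assume that $F>0$ on $D\setminus\{p\}$. Write $\beta=\dd H$ on $D$, with $H=0$ on $\partial D$. The outward derivative of $H$ does not vanish on $\partial D$. It is positive because $\oint_{\partial D}*\dd H=\int_DF\omega>0$.

Identify $\overline\Omega_i$ with the closed unit disk by a Riemann map, which is smooth up to the boundary, and use $j$ to transfer $H$ to a collar of the unit circle. On a thin collar $r_0\le r\le1$ we have $\partial_rH>0$ and $\Delta_0H>0$. Choose $\delta>0$ such that $H\le-5\delta$ for $r=r_0$.

Take isochore Morse coordinates near $p$, and let $H_0(r)$ be the radial solution \eqref{eq:radial}. There is a smooth radial function $K$ on the unit disk such that
\[
K=H_0+\mathrm{const}\ \text{ near }0,\qquad K'>0,\ \Delta_0K>0\ \text{ for }r>0,\qquad -3\delta\le K\le-2\delta\ \text{ for }r\ge r_0 .
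\]
To obtain it, extend $rH_0'(r)$ from a sufficiently small neighborhood of $0$ to a small function with positive derivative on $(0,1]$, take this function as $rK'(r)$, and adjust the constant.

Let $\chi$ be a smooth convex function with $\chi(s)=\max(s,0)$ for $|s|\ge\delta$. Define $\widetilde H=K+\chi(H-K)$ on the collar and $\widetilde H=K$ inside it. Then $\widetilde H$ is smooth and equals $H$ near $r=1$. Since $0\le\chi'\le1$, on the collar we have
\[
\partial_r\widetilde H=(1-\chi')K'+\chi'\partial_rH>0,\qquad
\Delta_0\widetilde H=(1-\chi')\Delta_0K+\chi'\Delta_0H+\chi''|\nabla(H-K)|^2>0 .
\]
Thus the levels of $\widetilde H$ are nested circles, and $\mu=\Delta_0\widetilde H\,\dd x\wedge\dd y$ is positive away from the origin. By the Stokes formula, $\int\mu=\int_DF\omega$.

On $D\setminus\{p\}$, let $I$ be the integral of $F\omega$ over the interior of a level of $F$. An arc from $p$ to $\partial D$ transverse to the levels determines a unique angle $\theta\bmod1$ that vanishes on the arc and satisfies $F\omega=\dd I\wedge\dd\theta$. Define $\widetilde I,\widetilde\theta$ on the punctured unit disk in the same way, using $\mu$ and the levels of $\widetilde H$. Choose the two arcs to correspond under $j$ near the boundary, and to follow the positive real axis near the centers.

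The equations $\widetilde I=I$, $\widetilde\theta=\theta$ define a diffeomorphism $\Phi$ of punctured disks. It equals $j$ near $\partial D$, and near $p$ it is the identity in our coordinates. So it extends to a diffeomorphism of closed disks. It takes levels to levels and satisfies $\Phi^*\mu=F\omega$.

Equip $D$ with the conformal structure pulled back by $\Phi$, and put $\beta'=\Phi^*\dd\widetilde H$. Then $\dd{*'}\beta'=F\omega$ and $\beta'\wedge\dd F=0$. The forms $*'\beta'-*\beta$ and $F\beta'-F\beta$ are closed and compactly supported in the open disk, so they are exact on $M$. The modified pair is therefore steady for $[\alpha]$. After this is done in every $D_i$, the maps $j$ and $\Phi$ combine into a conformal diffeomorphism $M\to S$.
\end{proof}

\section{Appendix A: Metrics near singular points}

\begin{proof}[Proof of Proposition \ref{prop:germ}]
Each normal form is invariant under a reflection, so we may assume that the coordinates are positively oriented. At a boundary point, extend $F$ and $G$ by their normal forms and $\omega$ arbitrarily. Write $\omega=\rho\,\dd x\wedge\dd y$. We first solve the equation formally, and then remove a flat error.

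\emph{Formal solution in case a).} Put $*\dd x=a\,\dd y$ and $*\dd y=-\dd x/a$, with $a(0)>0$. The equation $\Delta G=F$ becomes
\[
2\sigma\,\partial_x(xa)+n\sigma'\,\partial_y(y^{n-1}/a)=\rho F .
\]
At the origin, the left side equals $2\sigma a(0)$ if $n\ge3$, and $2\sigma(a(0)-1/a(0))$ if $n=2$. Since $\sigma=\sgn F(p)$, there is a solution $a(0)>0$. For $i+j>0$, the coefficient of $x^iy^j$ on the left side is the corresponding coefficient of $a$ multiplied by
\[
2\sigma(i+1)\ \text{ if } n\ge3,\qquad 2\sigma\bigl(i+1+(j+1)/a(0)^2\bigr)\ \text{ if } n=2,
\]
plus an expression in coefficients of $a$ of smaller total degree. These factors are non-zero, so $a$ can be found recursively.

\emph{Formal solution in case b).} We look for a conformal structure with a holomorphic coordinate $w=zU(z,\bar z)$, where $U(0)=1$. The ideals $I_k$ are the same for $w$ as for $z$. Write $\omega=\rho_w\frac i2\dd w\wedge\dd\bar w$ and $\Delta_w=4\partial_w\partial_{\bar w}$. We need the vanishing of
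\[
E_w=\Delta_wG-\rho_wF .
\]
Both $G$ and $F=\pm G^\nu$ lie in $I_m$, and $\Delta_wI_m\subset I_{m-1}$. Hence $E_w\in I_{m-1}$ for every such $w$.

Suppose that $E_w$ has finite order $N$. Then $N\ge m-1$, and its leading term is $\Ree(w^{m-1}q)$ for a homogeneous polynomial $q(w,\bar w)$. Since
\[
\Delta_w(w^{m+a}\bar w^{b+1})=4(m+a)(b+1)\,w^{m-1+a}\bar w^b,
\]
this leading term equals $\Delta_w\Ree(w^mQ)$ for a homogeneous $Q$ of degree $N-m+2\ge1$. Put $w'=w(1+Q/m)$. The leading term of $G$ is $\Ree w^m$. So the series expressing $G$ in the new coordinate is the old series minus $\Ree(w^mQ)$, up to terms of degree greater than $N+2$. The series $\rho_wF$ has order at least $m$, so it changes only in degrees at least $N+2$. It follows that $E_{w'}$ has order greater than $N$.

Start with $w=z$ and repeat this step. The degrees of the corrections increase, so the coordinates converge to a formal solution.

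\emph{Removing the flat error.} In either case, Borel's lemma gives a smooth conformal structure $*_0$ with $F\omega-\dd{*_0}\dd G=\phi\,\dd x\wedge\dd y$, where $\phi$ is flat at the origin. The form $\gamma=\bigl(\int_0^x\phi(s,y)\,\dd s\bigr)\dd y$ is flat and satisfies $\dd\gamma=\phi\,\dd x\wedge\dd y$. By \eqref{eq:loj}, a flat function divided by $|\dd G|^2$ is smooth and flat. Therefore $\gamma=a_1\,\dd G+a_2\,{*_0}\dd G$ with smooth flat $a_1,a_2$.

In a punctured neighborhood of $p$, define $*$ by
\[
*\dd G=a_1\,\dd G+(1+a_2)\,{*_0}\dd G,\qquad *^2=-1 .
\]
In the coframe $(\dd G,*_0\dd G)$, the matrix of $*-*_0$ has flat entries. Passing to the coframe $(\dd x,\dd y)$ involves only multiplication by smooth functions and division by $|\dd G|^2$. Hence $*$ extends smoothly to $p$, where it equals $*_0$. Finally, $\dd{*}\dd G=\dd{*_0}\dd G+\dd\gamma=F\omega$.
\end{proof}

\section{Appendix B: Formal first integrals}

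\begin{proof}[Proof of Lemma \ref{lem:fact}]
We work in the factorial ring $\C[[x,y]]$ with maximal ideal $\mathfrak m$. Let $X$ be the derivation $G_y\partial_x-G_x\partial_y$ divided by the greatest common divisor of its coefficients. Then $\dd W\wedge\dd G=0$ means $XW=0$. Call an irreducible series $P$ \emph{invariant} if it divides $XP$. By the Leibniz rule, if a non-zero $W$ divides $XW$, then all irreducible factors of $W$ are invariant.

Conversely, an invariant $P$ divides every $W\in\mathfrak m$ with $XW=0$. To see this, let $\gamma(t)$ be a Puiseux parametrization of $P=0$, so that a series vanishes on $\gamma$ exactly when $P$ divides it. Both $X\circ\gamma$ and $\gamma'$ are non-zero, and both are annihilated by the non-zero covector $\dd P\circ\gamma$. They are thus proportional over $\C((t))$. Hence $(W\circ\gamma)'=0$, and $W\circ\gamma=0$.

So all non-zero $W\in\mathfrak m$ with $XW=0$ have the same irreducible factors $P_1,\dots,P_r$, and up to units these are the only invariant series. Let $a_i$ and $b_i$ be their multiplicities in $G$ and in such a $W$. Write $W^{a_1}/G^{b_1}=U/V$ with $U,V$ coprime. Then $X(U/V)=0$, and $P_1$ divides neither $U$ nor $V$.

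Suppose that $U,V\in\mathfrak m$. From $V\,XU=U\,XV$ we get $XU=\lambda U$ and $XV=\lambda V$ for some series $\lambda$. The pairwise coprime series $U-cV$, $c\in\C$, then have infinitely many distinct invariant factors in total, which is impossible. Suppose that exactly one of $U,V$ lies in $\mathfrak m$. Then $U/V$ or $V/U$ is an element of $\mathfrak m$ annihilated by $X$ and not divisible by $P_1$, which is also impossible. So $U/V$ is a unit, and the $b_i$ are proportional to the $a_i$.

Since $G$ is not a proper power, the $a_i$ have no common divisor. Hence $W=G^kW_1$ for an integer $k\ge1$ and a unit $W_1$ with $XW_1=0$. Apply this to $W=H-H(0)$, then to $W_1-W_1(0)$, and so on, stopping if a remainder is zero. This expands $H$ as a power series in $G$.
\end{proof}

\end{document}
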